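\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}

\newcommand{\F}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\mult}{mult}
\newcommand{\ES}{\Tr^{\mathrm{ES}}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title{The Enomoto-Satoh trace and the unstable Johnson cokernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Johnson cokernel of a once-bordered surface of genus $g$ in orders $s$ far beyond the stable range. The kernel of the Enomoto-Satoh trace is shown to be a vanishing proportion of the Lie algebra of symplectic derivations if and only if $s/g^2\to\infty$. In that range this one trace therefore detects asymptotically all of the Johnson cokernel. For every fixed $g\geq 2$ the same holds in each isotypic component, which gives the asymptotic multiplicity of every irreducible symplectic representation in the cokernel.
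\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be the first homology of a genus $g$ surface with one boundary component, over a field of characteristic $0$. The Johnson homomorphism $\tau$ embeds the graded Lie algebra $\mathsf J=\bigoplus\mathsf J_s$ of the Johnson filtration of $\Mod(g,1)$ in the Lie algebra $\mathsf D(H)=\bigoplus \mathsf D_s(H)$ of symplectic derivations of the free Lie algebra on $H$ \cite{Johnson,Morita}. Morita \cite{MoritaSurvey} asked for the structure of the cokernel $\mathsf C_s=\mathsf D_s(H)/\tau(\mathsf J_s)$ as an $\SP(H)$-module.

Most work on this question is stable: the order $s$ is fixed and the genus is large. The first infinite families in the cokernel were found by Morita \cite{Morita} and Nakamura \cite{Nakamura}. Enomoto and Satoh \cite{ES} introduced a trace $\ES$ on $\mathsf C_s$ with values in cyclic words. Conant \cite{Conant,Addendum} showed that it has a dihedral symmetry, and that it detects all constituents $[\lambda]_{\SP}$ of $\mathsf C_s$ with $|\lambda|=s$. It does not detect everything. It misses part of $\mathsf C_6$ \cite{MSS}, and a two-loop trace is needed there \cite{KS}. Building on \cite{Hain,KRW,FNW}, Naef and Willwacher \cite{NW} have now determined $\mathsf C_s$ for $g\geq 3s$, in terms of a sequence of higher traces.

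For any given surface, these stable results cover only finitely many orders. In the remaining orders we know only of particular families and low order calculations, such as \cite{MSS2}; see \cite{Kuno} for a recent survey.

In this paper we solve the problem asymptotically at the other extreme, where the order is large compared to the genus. There the higher traces turn out to be unnecessary to first approximation. For $s\geq 2$ let $\mathsf K_s\subset \mathsf D_s(H)$ be the kernel of $\ES$. It contains $\tau(\mathsf J_s)$, and $\mathsf K_s/\tau(\mathsf J_s)$ is the part of the cokernel that the trace misses.

\begin{theorem}\label{thm:main}
Consider a sequence of pairs $(g,s)$ with $g\geq 2$, $s\to\infty$ and $s/(2g)^2\to x\in[0,\infty]$. Then
$$\limsup\frac{\dim\mathsf K_s}{\dim \mathsf D_s(H)}\leq\frac 7x,$$
where the right side is $0$ for $x=\infty$. If $x$ is finite, then also
$$\liminf\frac{\dim\mathsf K_s}{\dim \mathsf D_s(H)}\geq\max\left(1-\frac x2,\ xe^{-x}\right).$$
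\end{theorem}

The lower bound is positive for every finite $x$. Passing to subsequences, we get a sharp threshold.

\begin{corollary}
Let $s\to\infty$, with $g\geq2$ varying arbitrarily. Then $\dim \mathsf K_s=o(\dim\mathsf D_s(H))$ if and only if $s/g^2\to\infty$. In that case, and in particular for fixed $g$,
$$\dim\mathsf C_s\sim\dim\ES(\mathsf C_s)\sim\frac{(2g)^{s+2}}{s^2}.$$
\end{corollary}

A single isotypic component is itself a vanishing proportion of $\mathsf D_s(H)$, so the corollary says nothing about it. Our second theorem treats these components one at a time. Write $\mult_\lambda V$ for the multiplicity of $[\lambda]_{\SP}$ in $V$. Note that $\mult_\lambda \mathsf D_s(H)=0$ unless $s\equiv|\lambda|\pmod 2$.

\begin{theorem}\label{thm:mult}
Fix $g\geq 2$ and a partition $\lambda$ with at most $g$ rows. As $s\to\infty$ with $s\equiv|\lambda|\pmod 2$,
$$\mult_\lambda\mathsf C_s\sim\mult_\lambda\ES(\mathsf C_s)\sim\mult_\lambda\mathsf D_s(H)\sim c_g\dim[\lambda]_{\SP}\,\frac{(2g)^{s+2}}{s^{g^2+g/2+2}},$$
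where $c_g>0$ depends only on $g$.
\end{theorem}

This includes the trivial representation, where Nakamura's Galois obstructions lie. Both theorems are asymptotic. We do not obtain an exact formula for the unstable cokernel, and we do not determine the limiting density of $\mathsf K_s$ for $0<x<\infty$.

We end the introduction by comparing our method with the stable one. Stably, one produces an element with prescribed trace by taking a tree whose two end leaves carry a symplectic pair used nowhere else, so that the trace closes the tree up into a wheel \cite{CKV,ES,Conant}. In fixed genus there is no unused pair. We put long Lie words $z,z'$ at the ends instead, and work modulo the ideal that they generate. A term of the trace survives only if it breaks both, so it glues them into one word of nearly twice the length. We choose the length so that words like $z$ occur about once in a random word of length $s$. The glued words then occur about $(2g)^2/s$ times. When this number is small, the glued word shows where the wheel was closed, and the tree can be recovered. The bookkeeping uses Anick's combinatorially free sets of words \cite{Anick}. For cyclic words modulo ideals of this kind, compare Etingof-Ginzburg \cite{EG}.

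\section{Basic definitions}

We work over a field $\F$ of characteristic $0$, and throughout we put
$$n=2g\geq 4,\qquad k=s+2\geq 4.$$
Choose a symplectic basis $p_1,q_1,\ldots,p_g,q_g$ of $H$, with $\la p_i,q_i\ra=1$, and call its elements \emph{letters}. Let $T$ be the tensor algebra of $H$, let $\mathsf L\subset T$ be the free Lie algebra, and let $\omega=\sum[p_i,q_i]$. Subscripts denote tensor degree. We write $|u|$ for the class of $u\in T$ in $|T|=T/[T,T]$, and $|V|$ for the image of a subspace $V$. The classes of words are called \emph{necklaces}, and they form a basis of $|T|$.

\begin{definition}
The space $\mathsf D_s(H)\subset T_k$ is the kernel of the bracket $H\otimes\mathsf L_{s+1}\to\mathsf L_{s+2}$. The trace $\ES\colon\mathsf D_s(H)\to|T|_s$ is the restriction of the map
$$v_1\cdots v_k\mapsto\la v_1,v_2\ra|v_3\cdots v_k|.$$
\end{definition}

We use the following known facts.
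\begin{enumerate}
\item The map $\tau$ is a homomorphism of Lie algebras, its image is an $\SP(H)$-submodule, and $\tau(\mathsf J_1)=\mathsf D_1(H)$ \cite{Johnson,Morita}.
\item The trace vanishes on $\tau(\mathsf J_s)$ for $s\geq 2$ \cite{ES}.
\item The image of the trace embeds in the coinvariants $[H^{\otimes s}]_{D_{2s}}$, where the dihedral group permutes the factors and reflections carry the sign $(-1)^{s+1}$ \cite[Section 4]{Conant}.
\end{enumerate}
The last two are usually stated for large genus. They follow in every genus because $\tau$ and $\ES$ commute with adding a handle.

Define $\mu\colon|T|_k\to|T|_s$ by contracting each pair of cyclically adjacent factors:
$$\mu|v_1\cdots v_k|=\sum_{i\in\Z/k}\la v_i,v_{i+1}\ra\,|v_{i+2}\cdots v_{i-1}|.$$
For homogeneous $X,X'\in\mathsf L$ of total degree $k$, let $\eta(X,X')\in T_k$ be the sum of the $k$ cyclic rotations of $XX'$. This is the usual derivation attached to a tree.

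\begin{lemma}\label{lem:tree}
We have $\eta(X,X')\in\mathsf D_s(H)$ and $\ES\eta(X,X')=\mu|XX'|$.
\end{lemma}
\begin{proof}
The formula for the trace is immediate from the definitions. For the first claim, it suffices to treat Lie monomials in $k$ distinct symbols. Using $|[a,b]c|=|a[b,c]|$ repeatedly, for each symbol $v$ we can write $|XX'|=|vX_v|$, where $X_v$ is a Lie element in the other symbols. So the words of $\eta(X,X')$ beginning with $v$ add up to $vX_v$, and $\eta(X,X')=\sum_v vX_v$. Invariance under rotation gives $\sum vX_v=\sum X_vv$, that is, $\sum[v,X_v]=0$.
\end{proof}

Next we record the sizes of the source and target of the trace.

\begin{lemma}\label{lem:size}\
\begin{enumerate}
\item As $s\to\infty$, uniformly in $g$, we have $\dim\mathsf D_s(H)\sim n^k/k^2$ and $\dim[H^{\otimes s}]_{D_{2s}}\sim n^s/(2s)$.
\item Fix $g$ and $\lambda$, and put $\nu_k=\mult_\lambda T_k$ and $d=2g^2+g$. As $k\to\infty$ with $k\equiv|\lambda|\pmod 2$,
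$$\nu_k\sim c_g\dim[\lambda]_{\SP}\,n^kk^{-d/2}\qquad\text{and}\qquad\mult_\lambda\mathsf D_s(H)\sim\nu_k/k^2,$$
where $c_g>0$ depends only on $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may compute with characters of the compact form $U$ of the symplectic group, which has dimension $d$. Let $\chi$ be the character of $H$. By Witt's formula, the character of $\mathsf L_j$ differs from $\chi^j/j$ by at most $n^{j/2}$ on $U$. The bracket is onto, so the character of $\mathsf D_s(H)$ differs from
$$\frac{\chi^k}{k-1}-\frac{\chi^k}{k}=\frac{\chi^k}{k(k-1)}$$
by at most $2n^{(k+1)/2}$. Evaluating at the identity gives the first estimate. The second follows by averaging over $D_{2s}$, since a nonidentity element has at most $s/2+1$ cycles.

For (2), we have $\nu_k=\int_U\chi^k\chi_\lambda$. The function $|\chi|$ attains its maximum $n$ only at $\pm1$, and both maxima are nondegenerate. When $k\equiv|\lambda|\pmod 2$ they contribute equally, and Laplace's method gives the estimate for $\nu_k$. The last claim then follows from the character estimate above.
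\end{proof}

\section{Separated families and necklaces}

Write $p=p_1$ and $q=q_1$, and order the letters so that $p$ is the smallest. Fix a nonempty set $Y$ of letters containing neither $p$ nor $q$. We order words of equal length first by their number of letters from $Y$, and then lexicographically. This order is compatible with concatenation. The \emph{leading word} of a nonzero homogeneous tensor is the smallest word appearing in it. The leading word of a product is the product of the leading words.

\begin{definition}
A finite family $\cF$ of homogeneous tensors of positive degree is \emph{separated} if its leading words are distinct and satisfy the following conditions:
\begin{enumerate}
\item none of them contains a letter of $Y$;
\item none of them is a proper consecutive subword of another;
\item no nonempty proper suffix of one of them is a prefix of one of them (possibly the same one).
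\end{enumerate}
We write $f_w$ for the member with leading word $w$, and $\ell(w)$ for the length of $w$. An \emph{occurrence} in a word or necklace is a run of consecutive positions spelling one of the leading words. A word or necklace with no occurrence is \emph{reduced}.
\end{definition}

By (2) and (3), distinct occurrences are disjoint. This holds in words, and in necklaces at least as long as all the leading words. For the rest of the section $\cF$ is separated, $J\subset T$ is the two-sided ideal it generates, $M$ is the largest of the $\ell(w)$, and
$$\varphi=\sum_w n^{-\ell(w)}.$$
The first part of the next lemma is standard \cite{Anick}.

\begin{lemma}\label{lem:words}\
\begin{enumerate}
\item The reduced words form a basis of $T/J$. If $R$ is any graded complement of $J$, multiplication $R\otimes\F\cF\otimes T\to J$ is an isomorphism.
\item If $\varphi\leq1$, then $n^{-l}\dim(T/J)_l\geq(1-\varphi)^l-lM\varphi^2$ for all $l\geq 0$.
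\end{enumerate}
\end{lemma}
\begin{proof}
By locating the first occurrence, each nonreduced word is uniquely of the form $rwv$, with $r$ reduced and $w$ a leading word. Hence the reduced words and the elements $rf_wv$ together form a basis of $T$, by triangularity.

If $R$ is a graded subspace with $R+J=T$, then $J=R\cF T+J\cF T$, so $J=R\cF T$ by induction on degree. Taking for $R$ the span of the reduced words, we see that the $rf_wv$ form a basis of $J$. For any other complement the multiplication map is onto, and is an isomorphism by counting dimensions. This proves (1).

Let $\rho_l$ be the proportion of words of length $l$ that are reduced, with $\rho_l=0$ for $l<0$. Counting the words whose first occurrence is at the very end gives, for $l\geq1$,
$$\rho_{l-1}-\rho_l=\sum_w n^{-\ell(w)}\rho_{l-\ell(w)}.$$
In particular $0\leq\rho_{l-1}-\rho_l\leq\varphi$, so $\rho_{l-\ell(w)}\leq\rho_{l-1}+M\varphi$. Substituting this back gives $\rho_l\geq(1-\varphi)\rho_{l-1}-M\varphi^2$, and (2) follows by induction.
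\end{proof}

The next proposition says that a cyclic word containing exactly one member of $\cF$ can be cut open there, up to a small error. Some error is unavoidable, since for instance $|f|=0$ for every Lie element $f$ of degree at least $2$.

\begin{proposition}\label{prop:cut}
Let $\cF=\cF'\sqcup\cF''$, let $I$ be the ideal generated by $\cF'$, and let $k\geq M$. Then the kernel of
$$\Theta\colon\bigoplus_{f\in\cF''}(T/J)_{k-\deg f}\longrightarrow|T|_k\big/|I+J^2|_k,\qquad(u_f)\mapsto\sum_f|fu_f|,$$
has dimension at most $(n-\#Y)^k$.
\end{proposition}
\begin{proof}
Divide the necklaces of length $k$ into three classes. Let $N_0$ be the number of reduced ones. Let $N_1$ be the number having exactly one occurrence, where this occurrence belongs to $\cF''$. Let $N_2$ be the number of all the others.

The necklaces of the second class are the $|wr|$ with $f_w\in\cF''$ and $r$ a reduced word, and this expression is unique. So the source of $\Theta$ has dimension $N_1$. The image of $\Theta$ is $|J|_k/|I+J^2|_k$. It therefore suffices to prove that
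$$\dim|I+J^2|_k\leq N_2\qquad\text{and}\qquad\dim|T|_k/|J|_k\leq N_0+(n-\#Y)^k.$$

Modulo $|J^{j+1}|$, the space $|J^j|$ is spanned by the elements $|f_{w_1}r_1\cdots f_{w_j}r_j|$ with all $r_i$ reduced words. Thus $|I+J^2|_k$ is spanned by those elements of this form for which either $j\geq2$, or $j=1$ and $f_{w_1}\in\cF'$. The only occurrences in the necklace $|w_1r_1\cdots w_jr_j|$ are the displayed ones. So this necklace lies in the third class, and it determines the element. This proves the first inequality.

For the second, we claim that if a word $v$ of length $k$ begins with a letter of $Y$, then $|v|$ is congruent modulo $|J|$ to a combination of reduced necklaces. If $v$ is reduced then so is $|v|$, because an occurrence in $|v|$ cannot contain the first letter of $v$. If $v$ is not reduced, we use the relevant $f_w$ to rewrite it modulo $J$ as a combination of larger words with the same first letter. The claim follows by descending induction on $v$. It covers every necklace containing a letter of $Y$, and there are at most $(n-\#Y)^k$ other necklaces.
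\end{proof}

\section{The construction}

For $z,z'\in T_m$, let $z*z'\in T_{2m-2}$ be obtained from $zz'$ by contracting the last factor of $z$ with the first factor of $z'$.

\begin{definition}
A \emph{system of markers} of degree $m$ is a list $z_1,\ldots,z_B\in\mathsf L_m$ such that the $B+B^2$ tensors $z_a$ and $z_a*z_{a'}$ form a separated family, for some choice of $Y$. For $b\leq B$, let $I_b$ be the ideal generated by $z_1,\ldots,z_b$. Let $J_b$ be the ideal generated by these together with the $z_a*z_{a'}$ for $a,a'\leq b$.
\end{definition}

Any system of markers produces a large part of the image of the trace.

\begin{proposition}\label{prop:rank}
Let $z_1,\ldots,z_B$ be a system of markers of degree $m$, and suppose that $l=k-2m\geq1$. Then there is a linear map
$$\Psi\colon\bigoplus_{1\leq a<b\leq B}(T/J_b)_l\longrightarrow\ES(\mathsf D_s(H))$$
whose kernel has dimension at most $B(n-\#Y)^k$. If the markers are $\SP(H)$-invariant, then $\Psi$ can be chosen equivariant.
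\end{proposition}
\begin{proof}
For a word $u=v_1\cdots v_l$ put $\bar u=(-1)^lv_l\cdots v_1$, and for $z\in\mathsf L$ put
$$\ad(u)z=[v_1,[v_2,\ldots,[v_l,z]\ldots]]=\sum u'z\,\overline{u''}.$$
The sum is over all ways of splitting $u$ into two complementary subsequences $u',u''$. We extend both operations linearly in $u$.

Identify $(T/J_b)_l$ with a complement $U_b$ of $(J_b)_l$ in $T_l$. If the markers are invariant, then $J_b$ is a submodule and we take $U_b$ to be one too. On the summand indexed by $a<b$ define
$$\Psi(u)=\ES\eta(z_a,\ad(u)z_b)=\sum\mu|z_au'z_b\overline{u''}|,\qquad u\in U_b,$$
using Lemma~\ref{lem:tree}. The equivariance statement is clear.

A contraction which involves no factor of $z_a$ leaves $z_a$ intact, so it contributes an element of $|I_b|$. The same holds for $z_b$. A contraction of adjacent factors can involve both $z_a$ and $z_b$ only if $u'$ or $u''$ is empty. Hence
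\begin{equation}\label{eq:key}
\Psi(u)\equiv|(z_a*z_b)\bar u|+|(z_b*z_a)u|\pmod{|I_b|}.
\end{equation}

Let $V_b$ consist of the elements of $\ker\Psi$ supported on the summands indexed by $a<a'\leq b$. Thus $V_1=0$ and $V_B=\ker\Psi$. Let $\Theta_b$ be the map of Proposition~\ref{prop:cut} for
$$\cF'=\{z_a:a\leq b\},\qquad\cF''=\{z_a*z_{a'}:a,a'\leq b\}.$$
Given $(u_{aa'})\in V_b$, form the element of the source of $\Theta_b$ with components
$$\bar u_{aa'}\bmod J_b\ \text{ at }z_a*z_{a'},\qquad u_{aa'}\bmod J_b\ \text{ at }z_{a'}*z_a\qquad(a<a'\leq b),$$
and with component $0$ at each $z_a*z_a$. Since $I_{a'}\subset I_b$, equation \eqref{eq:key} shows that this element lies in $\ker\Theta_b$. If it is zero, then $u_{ab}\in U_b\cap J_b=0$ for all $a<b$, so $(u_{aa'})\in V_{b-1}$. Therefore $\dim V_b\leq\dim V_{b-1}+(n-\#Y)^k$, which proves the proposition.
\end{proof}

We need two supplies of markers. The first is plentiful when $g$ is large, and the second is invariant. Both rely on the following observation.

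\begin{lemma}\label{lem:star}
Let $z,z'\in T_m$ have leading words $pvq$ and $pv'q$, containing no letter of $Y$. Suppose that, in each of $z$ and $z'$, every word with at most one letter of $Y$ is a rearrangement of the leading word. Then $z*z'$ has leading word $pvv'q$.
\end{lemma}
\begin{proof}
A word of $z*z'$ with no letter of $Y$ has the form $ww'$, and comes from words $wy$ of $z$ and $y'w'$ of $z'$, where $y,y'$ are letters with $\la y,y'\ra\neq0$. By hypothesis $wy$ and $y'w'$ are rearrangements of the leading words. So $w\geq pv$, and equality forces $y=q$. In that case $y'=p$, so $w'\geq v'q$. Thus $pvv'q$ is the smallest word that arises, and it arises only once.
\end{proof}

\begin{lemma}\label{lem:markers}\
\begin{enumerate}
\item For $m\geq3$ there is a system of $(n-3)^{m-2}$ markers of degree $m$, with $\#Y=1$.
\item For $m=4h+6$ with $h\geq3$ there is a system of $\lceil h/2\rceil-1$ invariant markers of degree $m$, with $\#Y=n-2$.
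\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $Y=\{p_g\}$. For each word $v=v_1\cdots v_{m-2}$ in the letters other than $p,q,p_g$, take the marker
$$[[\ldots[[p,v_1],v_2],\ldots,v_{m-2}],q].$$
Its only word beginning with $p$ is $pvq$, so this is its leading word. By Lemma~\ref{lem:star}, the leading words of the whole family are the $pvq$ and the $pvv'q$. They are distinct, and each contains $p$ only at the beginning and $q$ only at the end. Hence the family is separated.

For (2), let $Y$ consist of all letters other than $p,q$. Define an equivariant map $P\colon T\to\mathsf L$ by
$$P(u)=\sum_i\bigl([p_i,\ad(u)q_i]-[q_i,\ad(u)p_i]\bigr).$$
For even $\alpha\geq2$ put $X_\alpha=P(\omega^\alpha)$. The markers are the invariant elements $P(X_\alpha X_\beta)$, where $\alpha>\beta\geq2$ are even and $\alpha+\beta=2h$. They have degree $4h+6$, and there are $\lceil h/2\rceil-1$ of them.

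To find leading words we set the letters of $Y$ equal to zero; this is enough provided the result is nonzero. If $u$ is a product of Lie elements, then $P(u)$ becomes
\begin{equation}\label{eq:P}
\sum\bigl(pu'q\overline{u''}-u'q\overline{u''}p-qu'p\overline{u''}+u'p\overline{u''}q\bigr).
\end{equation}
Here the sum is over splittings of the Lie factors of $u$ into two subsequences, and the bar reverses the factors and changes the sign of each.

Take $u=\omega^\alpha$, where $\omega$ has leading word $pq$. The only terms of \eqref{eq:P} whose leading words begin with $pp$ are $\pm p\omega^iq\omega^{\alpha-i}$ for $i\geq1$, and the term $(-1)^\alpha p\omega^\alpha q$ of the last kind. The smallest of their leading words is
$$\xi_\alpha=p(pq)^\alpha q,$$
and it has total coefficient $1+(-1)^\alpha=2$. So $\xi_\alpha$ is the leading word of $X_\alpha$.

Now take $u=X_\alpha X_\beta$. The leading words of terms of \eqref{eq:P} which begin with $ppp$ are
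$$p\xi_\alpha\xi_\beta q,\qquad p\xi_\alpha q\xi_\beta,\qquad p\xi_\beta q\xi_\alpha,\qquad p\xi_\beta\xi_\alpha q.$$
The words $\xi_\alpha$ and $\xi_\beta$ first differ at the last letter of $\xi_\beta$, where $\xi_\alpha$ has $p$. So the first of the four words is strictly the smallest, and it is the leading word of the marker.

An invariant tensor has weight zero. Hence none of its words has exactly one letter of $Y$, and its words with no such letter have equally many $p$'s and $q$'s. Lemma~\ref{lem:star} therefore applies, and the leading words of the whole family are
$$p\xi_\alpha\xi_\beta q\qquad\text{and}\qquad p\xi_\alpha\xi_\beta\xi_{\alpha'}\xi_{\beta'}q.$$
These are distinct. Define the height of a word to be the number of $p$'s minus the number of $q$'s. Each of our words has height zero, its nonempty proper prefixes have positive height, and its nonempty proper suffixes have negative height. So no such suffix is a prefix. Each word contains $ppp$ exactly once, at the beginning. So one of them could be a proper consecutive subword of another only as a proper prefix, which height rules out. The family is separated.
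\end{proof}

\section{Injectivity on a large subspace of $\mathsf D_s(H)$}\label{sec:dim}

In this section we prove Theorem~\ref{thm:main}. The upper bound comes from the following more precise estimate.

\begin{theorem}\label{thm:integral}
Under the hypotheses of Theorem~\ref{thm:main}, with $x>0$,
$$\liminf\frac{\dim\ES(\mathsf D_s(H))}{\dim\mathsf D_s(H)}\geq\int_0^x t\,e^{-t-t^2/x}\,dt,$$
where $t^2/\infty=0$.
\end{theorem}
\begin{proof}
Put $x_k=k/n^2$, so that $x_k\to x$ and $n=O(\sqrt k)$. Passing to a subsequence, we may assume that either $g$ is constant or $g\to\infty$. Fix real numbers $0<\epsilon<c<x$.

If $g$ is constant, let $m$ be the least positive integer with $m\equiv2\pmod4$ and $kn^{-m}\leq\epsilon$. If $g\to\infty$, let $m$ be the least integer with $m\geq3$ and $kn^{-m}\leq\epsilon$. In both cases put
$$\theta=kn^{-m}\leq\epsilon,\qquad B=\lfloor c/\theta\rfloor,\qquad l=k-2m.$$
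By minimality of $m$, we have $m=O(\log k)$ and $B=O(n^4)$.

We first check that there is a system of $B$ markers of degree $m$ once $k$ is large. If $g$ is constant, then $B$ is bounded and $m\to\infty$, so Lemma~\ref{lem:markers}(2) supplies them. If $g\to\infty$, Lemma~\ref{lem:markers}(1) supplies them provided that
$$(1-3/n)^{m-2}\geq c/x_k.$$
When $x$ is finite, eventually $m=3$, and the left side tends to $1>c/x$. When $x=\infty$, eventually $n^{m-3}\leq x_k/\epsilon$ by minimality of $m$. Since $1-3/n\geq\max(\frac12,n^{-1/2})$ for $n\geq10$, the left side is then at least $\frac12(\epsilon/x_k)^{1/2}$. This eventually exceeds $c/x_k$.

For $b\leq B$, the separated family generating $J_b$ has $M=2m-2$ and $\varphi=bn^{-m}+b^2n^{2-2m}$. Thus
\begin{equation}\label{eq:phi}
k\varphi=b\theta+(b\theta)^2/x_k,
\end{equation}
which is bounded. Put $E(t)=e^{-t-t^2/x}$. Since $l/k\to1$ and $lM\varphi^2=O(m/k)$, Lemma~\ref{lem:words}(2) gives
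$$\dim(T/J_b)_l\geq n^l\bigl(E(b\theta)-o(1)\bigr)$$
uniformly in $b\leq B$.

Now apply Proposition~\ref{prop:rank}. By Lemma~\ref{lem:size},
$$n^l=\theta^2n^k/k^2\sim\theta^2\dim\mathsf D_s(H).$$
The kernel of $\Psi$ is negligible, because
$$\frac{B(n-1)^k}{n^k/k^2}\leq Bk^2e^{-k/n}\longrightarrow0.$$
There are $b-1$ summands with second index $b$, and $\sum_{b\leq B}\theta^2(b-1)\leq c^2$. Hence
$$\frac{\dim\ES(\mathsf D_s(H))}{\dim\mathsf D_s(H)}\geq\sum_{b=1}^B\theta^2(b-1)E(b\theta)-o(1).$$
Comparing with a Riemann sum of mesh $\theta\leq\epsilon$, the sum differs from $\int_0^ctE(t)\,dt$ by $O(\epsilon)$, with a constant depending only on $c$ and $x$. Let $\epsilon\to0$ and then $c\to x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is empty for $x=0$. For $x=\infty$ the integral in Theorem~\ref{thm:integral} equals $1$. For $0<x<\infty$ we use $e^{-t^2/x}\geq1-t^2/x$ and $x(1+x)\leq e^x$ to get
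$$\int_0^xte^{-t-t^2/x}\,dt\geq1-(1+x)e^{-x}-\frac6x\geq1-\frac7x.$$

Now let $x$ be finite. The image of the trace embeds in $[H^{\otimes s}]_{D_{2s}}$. By Lemma~\ref{lem:size}, the dimension of this space divided by $\dim\mathsf D_s(H)$ tends to $x/2$. This gives the lower bound $1-x/2$.

The other lower bound comes from the classical point-pushing elements. We may assume $x>0$, so that $g\to\infty$. Let $\mathfrak p=\mathsf L/(\omega)$. For $v\in H$, the derivation given on $H$ by $w\mapsto[v,w]-\la v,w\ra\omega$ kills $\omega$. It therefore lies in $\mathsf D_1(H)=\tau(\mathsf J_1)$, and it induces $\ad v$ on $\mathfrak p$. Taking iterated brackets, every element of $\ad(\mathfrak p_s)$ is induced by an element of $\tau(\mathsf J_s)\subset\mathsf K_s$. The Lie algebra $\mathfrak p$ has trivial center \cite{AK}, so $\dim\mathsf K_s\geq\dim\mathfrak p_s$.

By Labute \cite{Labute}, the enveloping algebra of $\mathfrak p$ has Hilbert series $(1-n\zeta+\zeta^2)^{-1}$. Hence $\dim\mathfrak p_s=\kappa^s/s+O(\kappa^{s/2})$, where
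$$\kappa=g+\sqrt{g^2-1}=n\bigl(1-n^{-2}+O(n^{-4})\bigr).$$
Therefore $\dim\mathfrak p_s/\dim\mathsf D_s(H)\sim(s/n^2)(\kappa/n)^s\to xe^{-x}$.
\end{proof}

\section{Representation theory of $\mathsf C_s$ in fixed genus}

In this section we prove Theorem~\ref{thm:mult}. Fix $g$ and $\lambda$, and let $k\to\infty$ with $k\equiv|\lambda|\pmod2$. Fix $0<\epsilon<c$, and choose $m,\theta,B,l$ as in the constant genus case of Section~\ref{sec:dim}. We use the invariant markers of Lemma~\ref{lem:markers}(2). Recall that $B$ is bounded, that $m$ is even, and that $m=O(\log k)$. What we need is an equivariant version of Lemma~\ref{lem:words}(2).

\begin{proposition}\label{prop:mult}
For $b\leq B$ we have $\mult_\lambda(T/J_b)_l=\bigl(e^{-b\theta}+o(1)\bigr)\nu_l$.
\end{proposition}
\begin{proof}
Let $\cF$ be the separated family generating $J_b$. It spans a trivial representation, with Hilbert series $F(\zeta)=b\zeta^m+b^2\zeta^{2m-2}$. Let $R$ be a graded submodule complementary to $J_b$. By Lemma~\ref{lem:words}(1), there is an isomorphism of graded modules $T\cong R\oplus(R\otimes\F\cF\otimes T)$. As power series over the representation ring, $T(\zeta)=(1-H\zeta)^{-1}$, and so
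$$R(\zeta)=\frac{T(\zeta)}{1+F(\zeta)T(\zeta)}=\sum_{j\geq0}\frac{(-F(\zeta))^j}{(1-H\zeta)^{j+1}}.$$
Taking the multiplicity of $[\lambda]_{\SP}$ in degree $l$, we get
$$\frac{\mult_\lambda R_l}{\nu_l}=\sum_{j\geq0}(-1)^jS_j,\qquad S_j=\sum_{(w_1,\ldots,w_j)}\binom{l-\sigma+j}{j}\frac{\nu_{l-\sigma}}{\nu_l}.$$
The inner sum is over sequences of leading words of $\cF$ whose total length $\sigma$ is at most $l$. Note that $\sigma$ is even and that $j\leq\sigma\leq2mj$.

For fixed $j$ we have $\sigma=O(\log k)$. Then Lemma~\ref{lem:size}(2) gives $\nu_{l-\sigma}/\nu_l\sim n^{-\sigma}$, and the binomial coefficient is asymptotic to $k^j/j!$. Since $k\varphi$ is bounded by \eqref{eq:phi},
$$S_j=\frac{(k\varphi)^j}{j!}+o(1).$$

It remains to bound $S_j$ uniformly. The binomial coefficient is at most $k^j/j!$. By Lemma~\ref{lem:size}(2) there is a constant $A$ such that, for all large $k$ and all $\sigma\leq l$,
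$$\frac{\nu_{l-\sigma}}{\nu_l}\leq An^{-\sigma}\left(\frac{l}{1+l-\sigma}\right)^{d/2}.$$
If $\sigma\leq l/2$, the fraction in parentheses is at most $2$. Otherwise $j\geq l/(4m)\geq\sqrt l$ for large $k$, and the fraction is at most $l\leq j^2$. So in all cases
$$S_j\leq A\,2^{d/2}(1+j)^d\,\frac{(k\varphi)^j}{j!},$$
which is bounded by a summable sequence independent of $k$. It follows that $\sum(-1)^jS_j=e^{-k\varphi}+o(1)$. Finally $k\varphi=b\theta+o(1)$ by \eqref{eq:phi}, because $x_k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
The map $\Psi$ of Proposition~\ref{prop:rank} is equivariant, and its kernel has dimension at most $B2^k$. Hence
$$\mult_\lambda\ES(\mathsf D_s(H))\geq\sum_{b=1}^B(b-1)\mult_\lambda(T/J_b)_l-B2^k.$$
By Lemma~\ref{lem:size}(2),
$$\nu_l\sim n^{-2m}\nu_k=\theta^2\nu_k/k^2\sim\theta^2\mult_\lambda\mathsf D_s(H).$$
The same lemma gives $B2^k=o(\mult_\lambda\mathsf D_s(H))$, since $n\geq4$. Proposition~\ref{prop:mult} now yields
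$$\frac{\mult_\lambda\ES(\mathsf D_s(H))}{\mult_\lambda\mathsf D_s(H)}\geq\sum_{b=1}^B\theta^2(b-1)e^{-b\theta}-o(1)\geq\int_0^cte^{-t}\,dt-O(\epsilon)-o(1).$$
Letting $\epsilon\to0$ and then $c\to\infty$, we see that the ratio tends to $1$. There are equivariant surjections
$$\mathsf D_s(H)\twoheadrightarrow\mathsf C_s\twoheadrightarrow\ES(\mathsf C_s)=\ES(\mathsf D_s(H)),$$
so the three multiplicities are asymptotic to one another. Their common asymptotic value is given by Lemma~\ref{lem:size}(2).
\end{proof}

\end{document}
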